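\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cl}{\mathfrak{c}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Op}{Op}
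\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title[The $L^2$-index formula via the frame bundle]{The $L^2$-index formula for proper cocompact actions via the frame bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of H.~Wang's formula for the $L^2$-index of an invariant elliptic pseudo-differential operator on a manifold with a proper cocompact action of a unimodular locally compact group. The quotient of a frame bundle by the group is a compact space with an action of a compact Lie group, and Bott periodicity on this space reduces the formula to the case of Dirac operators. No $KK$-theory, group $C^*$-algebra or deformation quantization is used.
\end{abstract}

\maketitle

{\em Mathematics Subject Classification (2020):} 19K56, 58J20, 58J40

\tableofcontents

\section{Introduction.}

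\subsection{Main result.}

Fix a unimodular locally compact group $G$, a complete Riemannian manifold $X$ of dimension $n$ carrying a proper, cocompact and isometric $G$-action, and a graded Hermitian $G$-bundle $E=E_0\oplus E_1$. Consider an odd self-adjoint operator $P$ on $L^2(X,E)$ whose component
$$P_0:L^2(X,E_0)\to L^2(X,E_1)$$
is an invariant, properly supported, elliptic pseudo-differential operator of order $0$. The kernels of $P_0$ and $P_0^*$ have finite von Neumann dimensions, and their difference
$$\ind P=\dim_G\Ker P_0-\dim_G\Ker P_0^*$$
is the $L^2$-index. H.~Wang \cite{Wang} proved that
\begin{equation}\label{formula}
\ind P=\int_{TX}(c\circ\pi)\,\hat A(X)^2\ch(\sigma_P),
\end{equation}
where $\pi:TX\to X$ is the projection and $c\in C_c^\infty(X)$ is any cutoff function, that is, $c\ge0$ and $\int_Gc(g^{-1}x)\,\dif g=1$ for every $x$.

The purpose of this paper is to give a simpler proof of \eqref{formula} in the same generality. In particular, $G$ need not be a Lie group, $X$ may be non-orientable and of any dimension, and the symbol need not be asymptotically homogeneous.

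\subsection{Remarks on the result.}

Formula \eqref{formula} contains the theorems of Atiyah on coverings \cite{Atiyah76} and of Connes and Moscovici on homogeneous spaces \cite{CM}. We know of two earlier proofs. Wang identifies $\ind P$ with the trace of a class in $K_0(C^*(G))$. Kasparov's index theorem in equivariant $KK$-theory (see \cite{Kasparov16,Kasparov22}) then replaces $P$ by a Dirac operator on a manifold of dimension $2n$, and the heat kernel expansion is constructed there. Pflaum, Posthuma and Tang \cite{PPT} treat Lie groups, and more generally Lie groupoids, by means of the algebraic index theorem of deformation quantization.

Both methods also give information about higher indices. Ours gives only \eqref{formula}, but it needs much less. Besides textbook facts about pseudo-differential operators, traces, Chern--Weil forms and the wave equation, we quote Bott periodicity for a compact group acting on a compact space (Theorem \ref{bott}), and the local index theorem on a closed manifold together with a Gaussian integral of Mathai and Quillen (Theorem \ref{classical}). None of these involves a noncompact group or an $L^2$-index, and the local index computation is quoted in \cite{Wang} as well. No result of \cite{Wang} is used.

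The closest earlier argument is that of Connes and Moscovici \cite{CM}. For $X=G/H$ they apply the Thom isomorphism of the compact group $H$, or of a double cover of it, to a single tangent space. What we add is a compact substitute for the pair (point, $H$) which exists for every proper cocompact action. The frame bundle is a familiar device of this kind for orbifolds \cite{Kawasaki} and for compact group actions \cite{PR}. The description of symbol classes by Clifford modules is due to Karoubi; see \cite[1.3 and 1.5]{Karoubi}. Representations of equivariant $K$-homology classes by Dirac operators are studied in \cite{BHS} for discrete groups and in \cite{GMW} for almost connected Lie groups. The overall plan, including the use of a circle and a double cover, is that of the heat equation proof of the Atiyah--Singer theorem \cite{ABP}, \cite[\S3.9]{Gilkey}. The averaging and trace arguments of Sections \ref{prelim} and \ref{trace} are adapted from \cite{Atiyah76,CM}.

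\subsection{Idea of the proof.}

Both sides of \eqref{formula} depend only on the stable homotopy class of the symbol. For the left side this follows from a trace formula involving a parametrix (Section \ref{trace}). After multiplying $X$ by a circle and passing to a double cover, we may suppose that $X$ is even-dimensional and invariantly oriented.

The main step is Proposition \ref{frame}. Let $F$ be the bundle of simultaneous frames of $T^*X$, $E_0$ and $E_1$. Its structure group $K$ is compact, and so is the space $M=G\backslash F$. Written in frames, an invariant symbol is a $K$-equivariant matrix function on $M\times\R^n$. The group $G$ has now disappeared, and Bott periodicity deforms this function to Clifford multiplication. Lifting the deformation back to $X$ gives a Dirac operator on $X$ itself. Its index is computed in Section \ref{local}, where finite propagation speed allows us to use the local index theorem for closed manifolds.

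\section{Preliminaries.}\label{prelim}

We identify $TX$ with $T^*X$, and write $\jb\xi=(1+|\xi|^2)^{1/2}$ and $f_g(x)=f(g^{-1}x)$. On $X$, ``invariant'' means $G$-invariant. Unless we call them continuous, $G$-bundles are smooth, and $G$ acts continuously on their smooth sections.

For a compactly supported section or operator $s$, put $\Av(s)=\int_Gg\cdot s\,\dif g$. By properness, only a compact set of $g$ contributes over each compact subset of $X$. If $s$ is invariant, then $\Av(cs)=s$. Averaging provides invariant metrics and connections, and also the following fact.
\begin{enumerate}
\item[(A)] A continuous invariant section $s$ of a Hermitian $G$-bundle, over $X$ or over its unit sphere bundle, is a uniform limit of smooth invariant sections.
\end{enumerate}
Indeed, if $s'$ is smooth and $|s'-s|<\epsilon$ over $\supp c$, then $|\Av(cs')-s|<\epsilon$.

\subsection{Invariant operators.}

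We use the standard calculus of \cite[\S18.1]{Hormander}. Let $S^m_G$ denote the invariant sections of $\Hom(\pi^*E_0,\pi^*E_1)$ in the class $S^m_{1,0}$, and let $\Psi^m_G$ denote the invariant properly supported operators of order $m$. Averaging shows that every $A\in\Psi^m_G$ has a principal symbol $a\in S^m_G$. Conversely, $a\in S^m_G$ is the principal symbol of the operator
\begin{equation}\label{op}
\Op(a)u(x)=(2\pi)^{-n}\int_{T_x^*X}\int_{T_xX}e^{-i\xi\cdot v}\chi_0(|v|)\,a(x,\xi)\,\tau_vu(\exp_xv)\,\dif v\,\dif\xi .
\end{equation}
Here $\tau_v$ is parallel transport back to $x$ for an invariant connection. The function $\chi_0$ equals $1$ near $0$ and is supported below the injectivity radius, which is positive by cocompactness. Clearly $\Op(a)\in\Psi^m_G$ and $\Op(1)=1$.

We call $a$ and $A$ \emph{elliptic} if $a$ is invertible for large $|\xi|$, with $|a^{-1}|\le C|\xi|^{-m}$. By cocompactness it makes no difference whether this is required uniformly on $X$ or, as in \cite{Wang}, uniformly on compact sets.

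\begin{lemma}\label{calculus}
\begin{enumerate}
\item Elements of $\Psi^0_G$ are bounded on $L^2$. The map $\Op$ on $S^0_G$, and the bilinear map $(a,b)\mapsto\Op(a)\Op(b)-\Op(ab)$ on $S^1_G\times S^0_G$, are continuous for the operator norm.
\item An elliptic $A\in\Psi^m_G$ has a parametrix $Q\in\Psi^{-m}_G$, meaning that $1-QA$ and $1-AQ$ lie in $\Psi^{-\infty}_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\psi\in C_c^\infty(X)$ with $c^{1/2}A=c^{1/2}A\psi$. Then
$$\|Au\|^2=\int_G\|c_g^{1/2}Au\|^2\dif g\le\|c^{1/2}A\|^2\int_G\|\psi_gu\|^2\dif g\le C_\psi\|c^{1/2}A\|^2\|u\|^2 .$$
For each of the two maps a single $\psi$ serves, so all assertions follow from their local versions.

(2) Take an ordinary properly supported parametrix $Q'$ and set $Q=\Av(cQ')$. Then $1-QA=\Av(c(1-Q'A))$ is smoothing. Hence $Q-Q'$ is smoothing, and so is $1-AQ$.
\end{proof}

\subsection{The topological index.}

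Orient $T^*X$ by $\dif\xi_1\,\dif x_1\cdots\dif\xi_n\,\dif x_n$. This is the orientation given by the coordinates $\xi+ix$ of \cite{Wang}, and with it no sign occurs in \eqref{formula}. Let $\hat A(X)=\det^{1/2}\frac{\Omega/4\pi i}{\sinh(\Omega/4\pi i)}$, where $\Omega$ is the Riemannian curvature. For a connection or superconnection $\mathbb A$ on a graded bundle, $\ch(\mathbb A)$ is the form $\str e^{-\mathbb A^2}$ with its component of degree $2j$ divided by $(2\pi i)^j$.

Let $a\in S^0_G$ be elliptic. Choose an invariant connection $\nabla=\nabla^0\oplus\nabla^1$ on $\pi^*E$ such that $\nabla^0=a^{-1}\nabla^1a$ outside a ball bundle. The form $\ch(a)=\ch(\nabla)$ vanishes outside that ball bundle, and is the usual Chern character form of the symbol. Put
$$I(\omega)=\int_{T^*X}(c\circ\pi)\,\hat A(X)^2\omega,\qquad\ind_ta=I(\ch(a)).$$
The right side of \eqref{formula} is $\ind_ta$, where $a$ is the symbol of $P_0$.

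\begin{lemma}\label{stokes}
\begin{enumerate}
\item If $\alpha$ is an invariant form on $T^*X$, and $\alpha$ and $\dif\alpha$ decay rapidly in $\xi$, then $I(\dif\alpha)=0$.
\item The number $\ind_ta$ is independent of $\nabla$. It is constant along a segment of symbols which are all invertible outside one ball bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The form $\beta=\hat A(X)^2\alpha$ is invariant, and $I(\dif\alpha)=-\int\dif c\wedge\beta$. By invariance and unimodularity,
$$\int\dif c\wedge\beta=\int_G\int c_g\,\dif c\wedge\beta\;\dif g=\int_G\int c\,\dif(c_{g^{-1}})\wedge\beta\;\dif g=\int c\,\dif(1)\wedge\beta=0 .$$

(2) In either case there is an invariant connection over $T^*X\times[0,1]$ which joins the two given ones and whose Chern form vanishes outside a ball bundle. Integrate this form over $[0,1]$ and apply (1).
\end{proof}

For computations we use Quillen's form of the Chern character \cite{Quillen}. Call an invariant superconnection $\nabla+L$ on $\pi^*E$, with $L$ an odd endomorphism, \emph{tame} if
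\begin{itemize}
\item its coefficients and their derivatives grow at most polynomially in $\xi$, and
\item for large $|\xi|$, the endomorphism $L^2$ is self-adjoint and $L^2\ge\epsilon|\xi|^2$, where $\epsilon>0$.
\end{itemize}
The Duhamel expansion of $e^{-(\nabla+L)^2}$ is a finite sum, so $\ch(\nabla+L)$ decays rapidly. The same is true of the transgression form of a uniformly tame segment. By Lemma \ref{stokes}(1), the number $I(\ch(\nabla+L))$ is constant along such a segment.

\begin{lemma}\label{quillen}
Let $a\in S^0_G$ be elliptic, let $\nabla^E$ be an invariant graded connection on $E$, and put $L_a=\jb\xi\left(\begin{smallmatrix}0&a^*\\a&0\end{smallmatrix}\right)$. Then $\ind_ta=I(\ch(\pi^*\nabla^E+L_a))$.
\end{lemma}

\begin{proof}
Define $\ch(a)$ using $\nabla^1=\pi^*\nabla^{E_1}$. Outside a ball bundle, $\gamma=\left(\begin{smallmatrix}0&a^{-1}\\a&0\end{smallmatrix}\right)$ is a parallel odd involution. Take a function $f(|\xi|)$ supported in that region and equal to $\jb\xi$ for large $|\xi|$. In that region
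$$\str e^{-(\nabla+f\gamma)^2}=e^{-f^2}\str\big((1-\dif f\,\gamma)e^{-\nabla^2}\big)=0=\str e^{-\nabla^2}.$$
Thus $\ch(\nabla+f\gamma)=\ch(a)$ everywhere. The segment from $\nabla+f\gamma$ to $\pi^*\nabla^E+L_a$ is uniformly tame, because for large $|\xi|$
\[\big((1-s)f\gamma+sL_a\big)^2=\jb\xi^2\diag(1-s+sa^*a,\;1-s+saa^*).\qedhere\]
\end{proof}

\section{The $G$-trace and the $L^2$-index.}\label{trace}

\subsection{The $G$-trace.}

The invariant bounded operators on $L^2(X,E)$ form a von Neumann algebra. For a positive element $T$ of it, set $\tr_GT=\Tr(c^{1/2}Tc^{1/2})$. If $c'$ is another cutoff function and $T$ is any invariant bounded operator, then the Hilbert--Schmidt norms satisfy
$$\|Tc^{1/2}\|_\HS^2=\int_G\|(c'_g)^{1/2}Tc^{1/2}\|_\HS^2\,\dif g=\int_G\|(c')^{1/2}Tc_{g^{-1}}^{1/2}\|_\HS^2\,\dif g=\|(c')^{1/2}T\|_\HS^2 .$$
So $\tr_G$ does not depend on $c$, and $\tr_G(T^*T)=\tr_G(TT^*)$. It is therefore a normal trace. The dimension $\dim_G$ of a closed invariant subspace is the trace of its projection.

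We recall the standard properties of a normal trace \cite[Part I, \S6.1]{Dixmier}. The positive elements of finite trace span an ideal $\mathcal L^1$, to which $\tr_G$ extends linearly. This ideal contains the product of any two elements satisfying $\tr_G(T^*T)<\infty$. For $S\in\mathcal L^1$, the functional $T\mapsto\tr_G(ST)=\tr_G(TS)$ is ultraweakly continuous.

\begin{lemma}\label{smoothing}
Every $S\in\Psi^{-\infty}_G$ lies in $\mathcal L^1$, and $\tr_GS=\int_Xc(x)\tr S(x,x)\,\dif x$. Moreover, $\tr_G(CS)=\tr_G(SC)$ for all $C\in\Psi^m_G$ and all $m$.
\end{lemma}

\begin{proof}
Let $\Delta=(1+\nabla^*\nabla)^N$, where $\nabla$ is an invariant connection on $E$ and $2N>\max(n,m)$. Let $Q$ be a parametrix of $\Delta$. The identity $S=Q(\Delta S)+(1-Q\Delta)S$ writes $S$ as a sum of two products $BS'$, with $B\in\Psi^{-2N}_G$ and $S'\in\Psi^{-\infty}_G$. Both factors have continuous, properly supported kernels, so $c^{1/2}B$ and $S'c^{1/2}$ are Hilbert--Schmidt. This gives the first two assertions. Since $CB$ and $B$ are bounded, we also have $\tr_G(CBS')=\tr_G(S'CB)=\tr_G(BS'C)$.
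\end{proof}

\subsection{The $L^2$-index.}

We identify an elliptic $A\in\Psi^m_G$ with its closure in $L^2$, and put $\ind A=\dim_G\Ker A-\dim_G\Ker A^*$.

\begin{proposition}\label{calderon}
Both dimensions are finite. For any parametrix $Q$ of $A$,
$$\ind A=\tr_G(1-QA)-\tr_G(1-AQ).$$
\end{proposition}

\begin{proof}
Write $S_0=1-QA$ and $S_1=1-AQ$, and let $p_0,p_1$ be the projections onto $\Ker A$ and $\Ker A^*$. Then $S_0p_0=p_0$ and $p_1S_1=p_1$, so $p_0,p_1\in\mathcal L^1$. The operator $T=AS_0=S_1A$ is smoothing, and $R_\epsilon=A^*(\epsilon+AA^*)^{-1}$ is bounded for $\epsilon>0$. The equality $\tr_G(R_\epsilon T)=\tr_G(TR_\epsilon)$ reads
$$\tr_G\big(A^*A(\epsilon+A^*A)^{-1}S_0\big)=\tr_G\big(S_1AA^*(\epsilon+AA^*)^{-1}\big).$$
As $\epsilon\to0$ it becomes $\tr_GS_0-\tr_Gp_0=\tr_GS_1-\tr_Gp_1$.
\end{proof}

\begin{corollary}\label{homotopy}
For elliptic operators, $\ind(AB)=\ind A+\ind B$. The index is constant along norm-continuous paths of elliptic elements of $\Psi^0_G$.
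\end{corollary}

\begin{proof}
Let $Q,Q'$ be parametrices of $A,B$, and put $S=1-QA$ and $S'=1-BQ'$. Then
$$1-Q'QAB=(1-Q'B)+Q'SB,\qquad1-ABQ'Q=(1-AQ)+AS'Q .$$
By Lemma \ref{smoothing}, $\tr_G(Q'SB)-\tr_G(AS'Q)=\tr_G\big(S(1-S')-(1-S)S'\big)=\tr_GS-\tr_GS'$. Proposition \ref{calderon} now gives additivity. The same two results show that adding a smoothing operator does not change the index.

Let $A_t$ be a path, and let $Q$ be a parametrix of $A_s$. The operator $QA_t$ differs by a smoothing operator from $1+Q(A_t-A_s)$, which is invertible on $L^2$ for $t$ near $s$. For these $t$ we get $\ind A_t=-\ind Q$.
\end{proof}

Two elliptic operators of order $0$ with the same principal symbol $a$ are joined by a segment. We may therefore write $\ind a$ for their index. The formula to be proved is $\ind a=\ind_ta$.

By a \emph{homogeneous symbol} we mean a smooth invariant isomorphism $\pi^*E_0\to\pi^*E_1$ over the unit sphere bundle. We extend it with degree $0$ and cut it off near the zero section. By Lemma \ref{stokes}, Corollary \ref{homotopy} and the definitions, the cutoff affects neither index, and the following holds.
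\begin{enumerate}
\item[(B)] Neither $\ind$ nor $\ind_t$ changes if we add the identity of a $G$-bundle to a homogeneous symbol, compose it with invariant isomorphisms of bundles on $X$, or move it along a segment of homogeneous symbols.
\end{enumerate}
General symbols are handled by rescaling, much as in \cite[\S19.2]{Hormander}.

\begin{lemma}\label{homogeneous}
For every elliptic $a\in S^0_G$ there is a homogeneous symbol with the same $\ind$ and the same $\ind_t$.
\end{lemma}

\begin{proof}
Let $a$ be invertible for $|\xi|\ge r$. Choose a smooth nondecreasing function $\phi$ which is the identity on $[0,2r]$ and constant on $[3r,\infty)$. The symbol $b(x,\xi)=a(x,\phi(|\xi|)\xi/|\xi|)$ is homogeneous for large $|\xi|$, is invertible for $|\xi|\ge r$, and equals $a$ for $|\xi|\le2r$. We can choose the forms $\ch(a)$ and $\ch(b)$ to be equal, both being supported in $|\xi|<2r$. So $\ind_ta=\ind_tb$.

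Write $a=b\rho$, where $\rho=1$ for $|\xi|\le2r$ and $\rho=b^{-1}a$ elsewhere. Both $\rho$ and $\rho^{-1}$ lie in $S^0_G$. It remains to show that $\ind\rho=0$. The symbols $\rho_h(x,\xi)=\rho(x,h\xi)$, $0<h\le1$, form a continuous path in $S^0_G$, so they all have the same index. The families $\rho_h^{\pm1}$ are bounded in $S^0_G$, and they equal $1$ for $|\xi|\le2r/h$. Hence $\rho_h^{\pm1}-1=O(h)$ in $S^1_G$. Apply Lemma \ref{calculus}(1) to the pairs $(\rho_h^{\pm1}-1,\rho_h^{\mp1})$. As $\Op(1)=1$, we obtain
$$\|\Op(\rho_h^{\pm1})\Op(\rho_h^{\mp1})-1\|=O(h).$$
So $\Op(\rho_h)$ is invertible for small $h$, and its index is $0$.
\end{proof}

\section{Reduction to an operator of Dirac type.}

\subsection{Dimension and orientation.}

Let $\T=\R/2\pi\Z$, with trivial $G$-action, and let $(\theta,k)$ be the coordinates on $T^*\T$. On $X\times\T$, and on the double cover below, we use the pullback of $c$ as cutoff function.

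\begin{lemma}\label{circle}
For every elliptic $a\in S^0_G$ there is an elliptic symbol $\tilde a$ of order $0$ on $X\times\T$ with $\ind\tilde a=\ind a$ and $\ind_t\tilde a=\ind_ta$.
\end{lemma}

\begin{proof}
Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$. Put $\mu=\chi(|k|/\jb\xi)$ and $\nu=1-\mu$. Write $\nu=\nu_++\nu_-$, with $\nu_\pm$ supported in $\pm k>0$. Since $\jb\xi$ is comparable to $\jb{(\xi,k)}$ on $\supp\mu$, the functions $\mu a$, $\mu a^*$ and $\nu_\pm$ are symbols of order $0$ jointly in $(\xi,k)$. Let $b$ be a symbol on $\T$ equal to $e^{-i\theta}$ for $k\ge1$ and to $1$ for $k\le-1$. Define symbols from $E_0\oplus E_1$ to $E_1\oplus E_0$ by
$$a'=\begin{pmatrix}\mu a&-\nu\\\nu&\mu a^*\end{pmatrix},\qquad\tilde a=\begin{pmatrix}\mu a&-\nu\bar b\\\nu b&\mu a^*\end{pmatrix}.$$
For both, the product of the adjoint with the symbol is $\diag(\mu^2a^*a+\nu^2,\,\mu^2aa^*+\nu^2)$, so both are elliptic. Replacing $(\mu,\nu)$ by $(s\mu,1-s\mu)$, $0\le s\le1$, joins $a'$ to a constant invertible matrix through elliptic symbols. Hence $\ind a'=0$.

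\emph{The $L^2$-index.} For an invariant symbol $w(x,\xi,k)$, let $[w]$ be the operator that acts on the $k$th Fourier mode by $\Op(w(\cdot,\cdot,k))$. It is a pseudo-differential operator on $X\times\T$ with principal symbol $w$. Indeed, \eqref{op} combined with the Fourier transform in $\theta$ defines such an operator on $X\times\R$. Away from $\theta=\theta'$ its kernel is smooth and decreases rapidly in $\theta-\theta'$, and $[w]$ is its periodization.

On the mode $k=0$, the operator $[a']$ is $\Op(a)\oplus\Op(a^*)$. We delete the summand $\Op(a^*)$ and close the gap. Let $U$ be the isometry sending $e^{ik\theta}$ to $e^{i(k+1)\theta}$ for $k\ge0$, and fixing it for $k<0$. Put
$$\tilde A=\diag(1,U^*)\,[a']\,\diag(1,U).$$
Then $[a']$ is equivalent to $\tilde A\oplus\Op(a^*)$ by invariant unitaries. Therefore $\ind\tilde A=\ind a'-\ind a^*=\ind a$. On the other hand, a check on Fourier modes gives
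$$U^*[\nu]=e^{-i\theta}[\nu_+]+[\nu_-],\qquad[\nu]U=[\nu_+]e^{i\theta}+[\nu_-],\qquad U^*[\mu a^*]U=[\mu'a^*],$$
where $\mu'(\xi,k)=1-\nu_+(\xi,k+1)-\nu_-(\xi,k)$. Since $(\mu'-\mu)a^*$ is a symbol of order $-1$, the operator $\tilde A$ lies in $\Psi^0_G$ and has principal symbol $\tilde a$.

\emph{The topological index.} On the graded tensor product of $E$ with $\C\oplus\C$, the endomorphisms $L_a$ and $L_b$ anticommute. So $(\alpha L_a+\beta L_b)^2=\alpha^2L_a^2+\beta^2L_b^2$ for scalar functions $\alpha,\beta$. Both $L_{\tilde a}$ and $L_a+L_b$ have this form with $\alpha,\beta\ge0$, and both are tame. Hence the segment between them is uniformly tame. The Chern form belonging to $L_a+L_b$ is the product of those belonging to $L_a$ and $L_b$. Lemma \ref{quillen} thus gives $\ind_t\tilde a=\ind_ta\cdot\int_{T^*\T}\ch(b)$.

To compute the last factor, take $\nabla^1=\dif$ and $\nabla^0=\dif-i\eta(k)\dif\theta$, where $\eta=0$ for $k\le-1$ and $\eta=1$ for $k\ge1$. Then $\ch(b)=(2\pi)^{-1}\dif\eta\wedge\dif\theta$, which has integral $1$.
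\end{proof}

Let $q:\hat X\to X$ be the orientation double cover. The group $G$ acts on it properly, cocompactly and isometrically, and preserves its canonical orientation.

\begin{lemma}\label{cover}
For every elliptic $a\in S^0_G$, we have $\ind q^*a=2\ind a$ and $\ind_tq^*a=2\ind_ta$.
\end{lemma}

\begin{proof}
The second equality is clear. For the first, take an operator with symbol $a$ and a parametrix of it. Multiplying their kernels by a function of the distance, we may assume that both are supported within a tenth of the injectivity radius from the diagonal. Operators with such supports lift to $\hat X$, compatibly with composition. By Lemma \ref{smoothing}, lifting doubles the two traces in Proposition \ref{calderon}.
\end{proof}

\subsection{The frame bundle.}

Let $\Gamma$ be a compact Lie group acting orthogonally on $\R^n$, and let $M$ be a compact Hausdorff $\Gamma$-space. A \emph{symbol over $M$} consists of two $\Gamma$-bundles $A_0,A_1$ on $M$ and an equivariant isomorphism $\sigma$ between their pullbacks to $M\times S^{n-1}$. Two symbols $\sigma,\sigma'$ are \emph{stably homotopic} if there are $\Gamma$-bundles $H,H'$ on $M$ and isomorphisms $A_j\oplus H\cong A'_j\oplus H'$, $j=0,1$, under which $\sigma\oplus1_H$ and $\sigma'\oplus1_{H'}$ are homotopic through symbols. The stable homotopy classes form the group $K_\Gamma(M\times\R^n)$; see \cite[\S2]{AS} and \cite[\S3]{Segal}.

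For even $n$, let $\Sp$ be the graded spinor module of $\R^n$ and $\cl$ the Clifford multiplication, with $\cl(\xi)^2=-|\xi|^2$.

\begin{theorem}[Equivariant Bott periodicity \cite{Atiyah68}]\label{bott}
Let $n\ge2$ be even, and let $\Gamma$ act on $\R^n$ through a homomorphism $\Gamma\to\Spin(n)$. Then every symbol over $M$ is stably homotopic to
$$i\cl(\xi)\otimes1:(\Sp\otimes W)_0\to(\Sp\otimes W)_1$$
for some graded $\Gamma$-bundle $W$ on $M$.
\end{theorem}

In other words, multiplication by the spinor class maps $K_\Gamma(M)$ onto $K_\Gamma(M\times\R^n)$. Spinor representations are treated in \cite[\S6]{Atiyah68}. The statement also follows formally from the complex case \cite[Theorem 4.3]{Atiyah68}. Two successive multiplications by the spinor class amount, up to sign, to multiplication by the Bott class of $\R^n\otimes\C$. That map is bijective over every locally compact $\Gamma$-space, so each single multiplication is bijective.

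A \emph{Clifford module} on $X$ is a graded Hermitian $G$-bundle $V$ with an equivariant Clifford action of $T^*X$ by odd skew-adjoint endomorphisms. It defines the elliptic symbol $a_V=i\cl(\xi)/\jb\xi:\pi^*V_0\to\pi^*V_1$.

\begin{proposition}\label{frame}
Let $n\ge2$ be even, and suppose that $X$ has an invariant orientation. For every elliptic $a\in S^0_G$ there is a Clifford module $V$ on $X$ with $\ind a=\ind a_V$ and $\ind_ta=\ind_ta_V$.
\end{proposition}

\begin{proof}
By Lemma \ref{homogeneous} we may assume that $a$ is homogeneous. After splitting $X$ into finitely many invariant open and closed pieces, we may also assume that $E_0$ and $E_1$ have constant rank $l$.

\emph{Step 1: passing to a compact space.} Let $F\to X$ be the bundle whose fibre at $x$ consists of triples: an oriented orthonormal frame of $T_x^*X$, a unitary frame of $E_{0,x}$ and a unitary frame of $E_{1,x}$. It is a principal bundle for the compact group
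$$K=SO(n)\times U(l)\times U(l).$$
The group $G$ acts on $F$, commuting with $K$. This action is proper and cocompact because $F\to X$ is a proper map. So $M=G\backslash F$ is a compact Hausdorff $K$-space.

Pulling back to $F$ and dividing by $K$ turns $K$-bundles on $M$ into continuous $G$-bundles on $X$. In the same way it turns symbols over $M$ into continuous invariant isomorphisms over the unit sphere bundle $(F\times S^{n-1})/K$ of $X$. The symbol $a$ arises in this way. Indeed, its matrix in a frame is a $G$-invariant and $K$-equivariant function $F\times S^{n-1}\to GL(l,\C)$, which descends to a symbol $\sigma$ over $M$.

\emph{Step 2: periodicity.} Apply Theorem \ref{bott} to $\sigma$ and the double cover
$$\Gamma=\Spin(n)\times U(l)\times U(l)$$
of $K$. We obtain bundles $W,H,H'$ and a stable homotopy from $\sigma$ to $i\cl(\xi)\otimes1$. The central element $z=-1\in\Spin(n)$ acts trivially on $M\times S^{n-1}$. It therefore acts on the fibres of all these bundles and commutes with all the maps. Restrict everything to the $+1$ eigenbundles of $z$. This does not affect $\sigma$. Since $z=-1$ on $\Sp$, it replaces $W$ by the $-1$ eigenbundle of $z$ in $W$.

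Now $H$, $H'$ and $\Sp\otimes W$ are $K$-bundles, and the stable homotopy is $K$-equivariant. Transfer it to $X$ by Step 1. We get continuous $G$-bundles $H,H'$, a continuous Clifford module $V$, and invariant isomorphisms $E_j\oplus H\cong V_j\oplus H'$ under which $a\oplus1_H$ is invariantly homotopic to $i\cl(\xi)\oplus1_{H'}$.

\emph{Step 3: smoothing.} On $M$, each of $H,H',W_0,W_1$ is the range of an equivariant orthogonal projection in $M\times Z$, for some finite-dimensional unitary representation $Z$ of $\Gamma$ \cite[Proposition 2.4]{Segal}. We may take $z$ to act on $Z$ by the same sign as on the bundle. Then $K$ acts on $\End Z$, and the projection is a continuous invariant section of the smooth $G$-bundle $F\times_K\End Z$. By (A) and the functional calculus, it is uniformly close to a smooth invariant projection. Two close projections are conjugate by an invariant unitary section of $F\times_K\End Z$. In the case of $W_j$, this section acts on $F\times_K(\Sp\otimes Z)$ and commutes with Clifford multiplication. So we may assume that $H$, $H'$ and the Clifford module $V$ are smooth.

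Using (A) again, replace the isomorphisms $E_j\oplus H\cong V_j\oplus H'$ by nearby smooth ones, and the homotopy by a polygonal path with smooth vertices. By cocompactness, sufficiently close approximations remain invertible. Now (B) shows that $a$ has the same two indices as the homogeneous symbol $i\cl(\xi)/|\xi|$ of $V$. The latter differs from $a_V$ by a symbol of negative order.
\end{proof}

\section{The local index formula.}\label{local}

\subsection{Operators of Dirac type.}

Let $Y$ be an oriented Riemannian manifold of even dimension $n$. Let $V$ be a graded Clifford module on $Y$ with a unitary Clifford connection $\nabla^V$, and let $D=\sum_j\cl(e^j)\nabla^V_{e_j}$ be its Dirac operator. Locally $V=\Sp\otimes W$, with $W$ graded, and the forms $\ch(\nabla^W)$ patch together to give the relative Chern character $\ch(V/\Sp)$. We use two classical computations, in which no group occurs.

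\begin{theorem}\label{classical}
\begin{enumerate}
\item \textup{(Local index theorem \cite[\S4.1]{BGV}.)} If $Y$ is closed and $k_t$ is the kernel of $e^{-tD^2}$, then $\str k_t(y,y)\,\dif y$ converges uniformly, as $t\to0$, to the component of degree $n$ of $\hat A(Y)\ch(V/\Sp)$.
\item \textup{(Mathai--Quillen \cite[\S4]{MQ}.)} The integral of $\ch(\pi^*\nabla^V+i\cl(\xi))$ over the oriented fibres of $T^*Y$ is the form $(-1)^{n/2}\hat A(Y)^{-1}\ch(V/\Sp)$.
\end{enumerate}
\end{theorem}

Part (2) is a pointwise identity of forms. It is stated in \cite{MQ} for $V=\Sp$, and the local factor $W$ multiplies both sides by $\ch(\nabla^W)$.

\begin{proposition}\label{dirac}
Let $n\ge2$ be even, let $X$ have an invariant orientation, and let $V$ be a Clifford module on $X$. Then
$$\ind a_V=\int_Xc\,\hat A(X)\ch(V/\Sp)=\ind_ta_V,$$
where the forms are defined by an invariant unitary Clifford connection.
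\end{proposition}

\begin{proof}
Such a connection exists by averaging. We have $L_{a_V}=i\cl(\xi)$, and our orientation of $T^*X$ is $(-1)^{n/2}$ times the product of the orientations of base and fibre. So the second equality follows from Lemma \ref{quillen} and Theorem \ref{classical}(2).

Let $D_0$ be the component of $D$ from $V_0$ to $V_1$. Let $\Lambda\in\Psi^{-1}_G$ be self-adjoint with principal symbol $\jb\xi^{-1}$. Then $D_0\Lambda$ has principal symbol $a_V$, and $\ind\Lambda=0$. By Corollary \ref{homotopy}, $\ind a_V=\ind D_0$.

As $X$ is complete, $D$ is essentially self-adjoint and $e^{isD}$ propagates at unit speed \cite{Chernoff}. By elliptic regularity $e^{-tD^2}$ has a smooth kernel $k_t$, and
$$\tr_Ge^{-tD^2}=\|e^{-tD^2/2}c^{1/2}\|_\HS^2=\int_Xc(x)\tr k_t(x,x)\,\dif x<\infty .$$
The same holds on $V_0$ and $V_1$ separately. The invariant partial isometry in the polar decomposition of $D_0$ intertwines $e^{-tD_0^*D_0}$ on $(\Ker D_0)^\perp$ with $e^{-tD_0D_0^*}$ on $(\Ker D_0^*)^\perp$. These two traces cancel, leaving
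\begin{equation}\label{ms}
\ind D_0=\int_Xc(x)\str k_t(x,x)\,\dif x\qquad(t>0).
\end{equation}

It remains to see that Theorem \ref{classical}(1) holds locally uniformly on $X$. We use the argument of \cite{CGT}. Over a small ball $B(x_0,3\epsilon)$ we have $V=\Sp\otimes W$ with $W$ trivial. So, after shrinking $\epsilon$, the metric, module and connection on this ball extend to a torus $Y$. Let $D'$ be the Dirac operator on $Y$. In
$$e^{-t\lambda^2}=(4\pi t)^{-1/2}\int_\R e^{-s^2/4t}e^{is\lambda}\,\dif s,$$
insert a smooth function of $s$ which is supported in $[-\epsilon,\epsilon]$ and equals $1$ near $0$. This gives $e^{-t\lambda^2}=f_t(\lambda)+g_t(\lambda)$, where $\supp\hat f_t\subset[-\epsilon,\epsilon]$ and $\sup_\lambda|\lambda^jg_t(\lambda)|=O(t^\infty)$ for every $j$.

By finite propagation speed, $f_t(D)$ and $f_t(D')$ agree on sections supported in $B(x_0,\epsilon)$. By local elliptic estimates, the kernels of $g_t(D)$ and $g_t(D')$ are $O(t^\infty)$ uniformly near $(x_0,x_0)$. Hence the two heat kernels differ by $O(t^\infty)$ there. Since $\supp c$ is compact, we may let $t\to0$ in \eqref{ms}, and the first equality follows.
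\end{proof}

\subsection{Conclusion.}

\begin{theorem}[Wang's $L^2$-index formula]\label{main}
Suppose that the unimodular locally compact group $G$ acts properly, cocompactly and isometrically on the complete Riemannian manifold $X$. Then, for every invariant, properly supported, elliptic pseudo-differential operator $P$ of order $0$ and every cutoff function $c$,
$$\ind P=\int_{TX}(c\circ\pi)\,\hat A(X)^2\ch(\sigma_P).$$
\end{theorem}

\begin{proof}
Let $a\in S^0_G$ be the principal symbol of $P_0$. We have to show that $\ind a=\ind_ta$. If $n=0$, then $Q=0$ is a parametrix, and both sides equal $\sum_xc(x)(\dim E_{0,x}-\dim E_{1,x})$. Let $n>0$. By Lemma \ref{circle} we may assume that $n$ is even, and by Lemma \ref{cover} that $X$ has an invariant orientation. Propositions \ref{frame} and \ref{dirac} then give
\[\ind a=\ind a_V=\ind_ta_V=\ind_ta.\qedhere\]
\end{proof}

\begin{remark}
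The formula holds for elliptic operators in $\Psi^m_G$ of any order $m$. Composing with a self-adjoint operator of principal symbol $\jb\xi^{-m}$ reduces the order to $0$, and by Corollary \ref{homotopy} it does not change the index.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Atiyah68}
M.~F. Atiyah.
\newblock Bott periodicity and the index of elliptic operators.
\newblock {\em Quart. J. Math. Oxford (2)}, 19:113--140, 1968.

\bibitem{Atiyah76}
M.~F. Atiyah.
\newblock Elliptic operators, discrete groups and von Neumann algebras.
\newblock {\em Ast\'erisque}, 32--33:43--72, 1976.

\bibitem{ABP}
M.~F. Atiyah, R.~Bott, and V.~K. Patodi.
\newblock On the heat equation and the index theorem.
\newblock {\em Invent. Math.}, 19:279--330, 1973.

\bibitem{AS}
M.~F. Atiyah and I.~M. Singer.
\newblock The index of elliptic operators I.
\newblock {\em Ann. of Math.}, 87:484--530, 1968.

\bibitem{BHS}
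P.~Baum, N.~Higson, and T.~Schick.
\newblock A geometric description of equivariant $K$-homology for proper actions.
\newblock arXiv:0907.2066.

\bibitem{BGV}
N.~Berline, E.~Getzler, and M.~Vergne.
\newblock {\em Heat Kernels and Dirac Operators}.
\newblock Springer, 1992.

\bibitem{CGT}
J.~Cheeger, M.~Gromov, and M.~Taylor.
\newblock Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds.
\newblock {\em J. Differential Geom.}, 17:15--53, 1982.

\bibitem{Chernoff}
P.~R. Chernoff.
\newblock Essential self-adjointness of powers of generators of hyperbolic equations.
\newblock {\em J. Funct. Anal.}, 12:401--414, 1973.

\bibitem{CM}
A.~Connes and H.~Moscovici.
\newblock The $L^2$-index theorem for homogeneous spaces of Lie groups.
\newblock {\em Ann. of Math.}, 115:291--330, 1982.

\bibitem{Dixmier}
J.~Dixmier.
\newblock {\em Von Neumann Algebras}.
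\newblock North-Holland, 1981.

\bibitem{Gilkey}
P.~B. Gilkey.
\newblock {\em Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}.
\newblock Publish or Perish, 1984.

\bibitem{GMW}
H.~Guo, V.~Mathai, and H.~Wang.
\newblock Positive scalar curvature and Poincar\'e duality for proper actions.
\newblock arXiv:1609.01404.

\bibitem{Hormander}
L.~H\"ormander.
\newblock {\em The Analysis of Linear Partial Differential Operators III}.
\newblock Springer, 1985.

\bibitem{Karoubi}
M.~Karoubi.
\newblock Equivariant $K$-theory of real vector spaces and real projective spaces.
\newblock arXiv:math/0509497.

\bibitem{Kasparov16}
G.~Kasparov.
\newblock Elliptic and transversally elliptic index theory from the viewpoint of $KK$-theory.
\newblock {\em J. Noncommut. Geom.}, 10:1303--1378, 2016.

\bibitem{Kasparov22}
G.~Kasparov.
\newblock $K$-theory and index theory on manifolds with a proper Lie group action.
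\newblock arXiv:2210.02332.

\bibitem{Kawasaki}
T.~Kawasaki.
\newblock The index of elliptic operators over $V$-manifolds.
\newblock {\em Nagoya Math. J.}, 84:135--157, 1981.

\bibitem{MQ}
V.~Mathai and D.~Quillen.
\newblock Superconnections, Thom classes, and equivariant differential forms.
\newblock {\em Topology}, 25:85--110, 1986.

\bibitem{PPT}
M.~J. Pflaum, H.~Posthuma, and X.~Tang.
\newblock The transverse index theorem for proper cocompact actions of Lie groupoids.
\newblock {\em J. Differential Geom.}, 99:443--472, 2015.

\bibitem{PR}
I.~Prokhorenkov and K.~Richardson.
\newblock Natural equivariant Dirac operators.
\newblock arXiv:0805.3340.

\bibitem{Quillen}
D.~Quillen.
\newblock Superconnections and the Chern character.
\newblock {\em Topology}, 24:89--95, 1985.

\bibitem{Segal}
G.~Segal.
\newblock Equivariant $K$-theory.
\newblock {\em Publ. Math. IH\'ES}, 34:129--151, 1968.

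\bibitem{Wang}
H.~Wang.
\newblock $L^2$-index formula for proper cocompact group actions.
\newblock {\em J. Noncommut. Geom.}, 8:393--432, 2014. arXiv:1106.4542.

\end{thebibliography}

\end{document}
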